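\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tb}{tb}

\title{Stein fillings of virtually overtwisted surgeries\\
on the Hopf link: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Stein fillings of virtually overtwisted lens spaces obtained by surgery on
the Hopf link were classified by Fossati. His proof, like the later ones that
cover all lens spaces, relies on Menke's JSJ decomposition of fillings.

We give a short proof whose only input from holomorphic curves is Wendl's
theorem on planar open books. A count shows that every positive factorization of
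a suitable monodromy contains certain boundary twists. Once these are deleted
the open book destabilizes, and a second application of Wendl's theorem
determines the filling up to diffeomorphism.
\end{abstract}

\section*{Introduction}

By a theorem of Wendl \cite{Wen}, the Stein fillings of a planar contact
3-manifold can be read from the positive factorizations of a single monodromy.
The homology classes of the curves in such a factorization can often be found by
counting. Their isotopy classes are much harder to control. In this note we
study a family of lens spaces for which most of this second problem can be
avoided, by changing the open book halfway through the argument.

Let $L$ be the result of surgery on the Hopf link with framings $-a_1$ and
$-a_2$, where $a_1,a_2\geq 2$. A tight contact structure on $L$ is given by
Legendrian surgery on a Hopf link $K_1\cup K_2$ with $\tb(K_i)=1-a_i$. Call the
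index $i$ \emph{exceptional} if $a_i=4$ and $K_i$ has rotation number $\pm2$. We
will prove the following.

\begin{thm}\label{main}
Let $\xi$ be a virtually overtwisted contact structure on $L$. Up to
orientation-preserving diffeomorphism, the Stein fillings of $(L,\xi)$ are:
\begin{itemize}
\item the plumbing of disk bundles over spheres with Euler numbers $-a_1,-a_2$,
and no other, if neither index is exceptional;
\item this plumbing, which has $b_2=2$, and exactly one other manifold, which has
$b_2=1$, if at least one index is exceptional.
\end{itemize}
\end{thm}

This is the classification theorem of Fossati \cite{Fos1},
\cite[Chapter 2]{Fos2}, who determined the filling with $b_2=1$ up to
homeomorphism. When a component is stabilized with both signs, he applies Menke's
theorem \cite{CM} and the known fillings of $L(p,1)$. In the remaining case he
combines Wendl's theorem with a case analysis of curve configurations, a lemma of
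Kaloti \cite{Kal} on products of two Dehn twists, and Boyer's classification of
simply connected topological 4-manifolds with given boundary. Etnyre and Roy
\cite{ER} and Christian and Li \cite{CL} later classified the fillings of all
lens spaces up to diffeomorphism, using Menke's theorem and Lisca's
classification in the universally tight case. Their results contain
Theorem~\ref{main} as stated here, see \cite[Theorem 1.18]{ER}.

Our contribution is therefore the proof. It does not use the results of Menke,
Lisca, Kaloti or Boyer, nor any earlier list of fillings of a lens space, and it
treats all patterns of stabilizations together. It has two main points. One
identity, Equation~\eqref{key}, replaces the case analysis and shows that every
factorization contains a prescribed set of boundary twists. Deleting these twists
gives a filling of a \emph{different} contact manifold. Its open book
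destabilizes to a power of one Dehn twist or to the boundary twist of a
four-holed sphere, and there we apply Wendl's theorem again.

Several ingredients are borrowed. Counting curves by capping off boundary
components is the method of Plamenevskaya and Van Horn-Morris \cite{PV}. The use
of fixed arcs in Lemma~\ref{support} follows \cite{Kal,Fos1}.
Lemma~\ref{lantern} is a variant of the characterizations of the lantern relation
in \cite{HT,Mar}, and a similar trace computation appears in \cite{KL}. Planar
pages for stabilized push-offs of the unknot are used in \cite{Sch,Mat}. The plan
of writing every filling as a simpler filling with fixed 2-handles attached is
that of \cite{CM,CL,ER}, where it is carried out by other means.

Section~\ref{background} collects the background, Section~\ref{proof} contains
the proof, and Section~\ref{final} records one further consequence of the count.

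\section{Background notions}\label{background}

\subsection{Tight structures from the Hopf link}

Take a Legendrian unknot with $\tb=-1$ in $(S^3,\xi_{st})$ together with a
Legendrian push-off, and orient them to have linking number $+1$. Stabilize the
$i$-th component $a_i-2$ times, with any signs, and call the result
$K_1\cup K_2$. The rotation number of $K_i$ is the sum of the signs of its
stabilizations.

\begin{thm*}[\cite{Gir,Hon}]
Every tight contact structure on $L$ is the result of Legendrian surgery on such
a link. It is virtually overtwisted if and only if both signs occur among the
stabilizations of the link.
\end{thm*}

\subsection{Planar open books and their fillings}\label{books}

Let $\Sigma$ be a compact connected planar surface, and $\Gamma(\Sigma)$ its
mapping class group relative to the boundary. A \emph{curve} is a simple closed
curve that does not bound a disk, considered up to isotopy, and $\tau_v$ is the
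positive Dehn twist about $v$. We write $Y(\Sigma,\varphi)$ for the contact
manifold supported by the open book $(\Sigma,\varphi)$. We need three standard
operations, see \cite{Et2} and \cite[Theorem 2.3, Lemma 3.3]{Et1}.

\begin{itemize}
\item \emph{Surgery.} Legendrian surgery on a curve $v$ in a page inserts
$\tau_v$ in the monodromy.
\item \emph{Stabilizing a knot.} Let $\delta$ be an arc in a page from an oriented
Legendrian knot $K$ to the binding. Stabilize the open book by making a hole near
the end of $\delta$ and adding a positive twist around it. Pushing $K$ along
$\delta$ across the hole stabilizes $K$ in a neighborhood of $\delta$. The two
sides of $K$ give the two signs.
\item \emph{Destabilizing an open book.} Suppose that a properly embedded arc
$\delta$ meets a curve $v$ once, and that $\psi$ is supported in the surface
$\Sigma'$ obtained by cutting along $\delta$. Then $(\Sigma,\tau_v\psi)$,
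$(\Sigma,\psi\tau_v)$ and $(\Sigma',\psi)$ support contactomorphic manifolds.
\end{itemize}

A \emph{factorization} of $\varphi$ is a sequence of curves $F=(v_1,\dots,v_m)$,
its \emph{factors}, with $\varphi=\tau_{v_1}\cdots\tau_{v_m}$. Factors in
different positions count as distinct even when they are isotopic. Let $X(F)$ be
the Lefschetz fibration over the disk with these vanishing cycles. It is obtained
from $\Sigma\times D^2$ by attaching 2-handles along the $v_k$, in successive
pages, with framing $-1$ relative to the page. It is a Stein filling of
$Y(\Sigma,\varphi)$, see \cite{OS,Et2}, and
\begin{equation}\label{euler}
\chi(X(F))=\chi(\Sigma)+|F|,\qquad\text{where } |F|=m.
\end{equation}

We regard the boundary of a filling of $Y$ as identified with $Y$. A
diffeomorphism of fillings is \emph{rel boundary} if it respects these
identifications. A Lefschetz fibration that bounds a given open book is
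determined rel boundary by its vanishing cycles, because the group of
diffeomorphisms of $\Sigma$ fixing $\partial\Sigma$ has contractible components
\cite{ES}. A \emph{Hurwitz move} replaces two consecutive factors $(u,v)$ by
$(\tau_u(v),u)$. It is only a change of vanishing paths, so it does not change
$X(F)$ rel boundary. A cyclic permutation of $F$ is a change of reference fiber,
so it preserves the diffeomorphism type of $X(F)$.

\begin{thm*}[{\cite[Theorem 1]{Wen}}]
Fix a planar open book $(\Sigma,\varphi)$ supporting $(Y,\xi)$. After adding a
collar, every Stein filling of $(Y,\xi)$ has an allowable Lefschetz fibration
over the disk which restricts to this open book on the boundary. In particular,
the filling is diffeomorphic rel boundary to $X(F)$ for some factorization $F$ of
$\varphi$.
\end{thm*}

\subsection{Three facts about factorizations}

\begin{lem}\label{count}
Let $u$ and $u'$ be distinct boundary components of $\Sigma$. The number
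$d(u,u')$ of factors that separate $u$ from $u'$ is the same for all
factorizations of $\varphi$.
\end{lem}

\begin{proof}
Cap off the other boundary components with disks. Then $\varphi$ becomes the
$d(u,u')$-th power of the Dehn twist of an annulus, and this twist has infinite
order.
\end{proof}

\begin{lem}\label{support}
Let $S$ be a connected subsurface in the interior of $\Sigma$, with no disk among
its complementary components, and let $\psi\in\Gamma(S)$. Then every
factorization of $\psi$ in $\Sigma$ is a factorization of $\psi$ in $S$.
\end{lem}

\begin{proof}
Each complementary component meets $S$ along one circle and contains a component
of $\partial\Sigma$. So we can cut $\Sigma$ down to a collar neighborhood of $S$
along disjoint arcs that miss $S$. Let $\delta$ be one of them.

Arcs with a given initial point, up to isotopy fixing the endpoints, are ordered
from left to right, and mapping classes preserve this order. Moreover
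$\tau_v(\delta)\geq\delta$, with equality only if $v$ can be made disjoint from
$\delta$; see \cite{HKM}. For a factorization $(v_1,\dots,v_m)$ of $\psi$ we get
\[
\delta\leq\tau_{v_1}(\delta)\leq\tau_{v_1}\tau_{v_2}(\delta)\leq\dots
\leq\psi(\delta)=\delta .
\]
Hence every $\tau_{v_k}$ fixes $\delta$. After removing bigons, $v_k$ misses all
the arcs, so it can be isotoped into $S$. The product of the twists equals $\psi$
already in $\Gamma(S)$, since $\Gamma(S)\to\Gamma(\Sigma)$ has a left inverse:
cap off all but one component of $\partial\Sigma$ in each complementary
component.
\end{proof}

\begin{lem}\label{lantern}
Let $S$ be a four-holed sphere, and $\Delta$ the product of its four boundary
twists. Then $\Delta$ has a factorization of length three, which is unique up to
Hurwitz moves.
\end{lem}

\begin{proof}
The lantern relation gives existence. Let $(x,y,z)$ be any such factorization. By
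Lemma~\ref{count}, each of the six pairs of boundary components is separated by
exactly two factors. A curve separates three pairs if it is boundary-parallel,
and four otherwise. So no factor is boundary-parallel, and each of the three
splittings of the boundary components into two pairs occurs exactly once.

The curves in $S$ that are not boundary-parallel correspond to primitive vectors
$\pm v\in\Z^2$, and $v \bmod 2$ records the splitting. The group $\Gamma(S)$ acts
on them through a homomorphism to $PSL_2(\Z)$ which kills the boundary twists and
sends $\tau_v$ to $w\mapsto w+2\det(v,w)v$; see \cite[Section 2.2.5]{FM}. Since
$\tau_x\tau_y$ and $\tau_z^{-1}$ have the same image, comparing traces gives
$2-4\det(x,y)^2=\pm2$. As $\det(x,y)$ is odd, $x,y$ is a basis of $\Z^2$.

Let $(x',y',z')$ be a second factorization. Hurwitz moves permute the splittings,
so we may assume $x'\equiv x$ and $y'\equiv y \pmod 2$. For a suitable sign of
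$y'$, the matrix taking $x,y$ to $x',y'$ has determinant $1$ and is the identity
mod $2$. In the basis $x,y$, the twists $\tau_x,\tau_y$ are the standard
generators of the level two subgroup of $PSL_2(\Z)$. So some
$g\in\langle\tau_x,\tau_y\rangle$ takes $x,y$ to $x',y'$. It also takes $z$ to
$z'$, because $\Delta$ is central.

Finally, the mapping classes that take $(x,y,z)$ to a Hurwitz equivalent triple
form a subgroup containing $\Delta$. Two Hurwitz moves on a pair $(u,v)$ replace
it by its image under $\tau_u\tau_v$. The element
$\tau_y\tau_z=\tau_x^{-1}\Delta$ fixes $x$, and
$\tau_x\tau_y=\Delta\tau_z^{-1}$ fixes $z$, so both lie in the subgroup.
Therefore so do $\tau_x$, $\tau_y$ and $g$.
\end{proof}

\section{Proof of the classification theorem}\label{proof}

\subsection*{Step 1: build a symmetric open book}

Let $A=S^1\times[-1,1]$, with boundary circles $\partial_+,\partial_-$ and core
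$c$. The open book $(A,\tau_c)$ supports $(S^3,\xi_{st})$. Legendrian copies of
$c$ on two nearby pages form an unknot with $\tb=-1$ and its push-off. With
parallel orientations their linking number is $-1$, so we orient the first like
$c$ and the second in the opposite way.

For each stabilization of $K_i$ make a hole $h$ in $A$, close to one of the two
boundary circles $\partial_{\eps(h)}$, where $\eps(h)=\pm1$. Place the holes over
disjoint arcs of $S^1$. Let $H_i$ be the set of the $a_i-2$ holes belonging to
$K_i$, let $H=H_1\sqcup H_2$, and call the resulting surface $\Sigma$. Denote by
$b_h$ the curve parallel to the hole $h$, and by $\gamma_i$ the curve obtained by
pushing $c$ vertically across each hole of $H_i$ (Figure~\ref{page}). If $H_i$ is
empty, then $\gamma_i=c$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.9cm]
\draw[thick] (0,1.6)--(9,1.6) node[right]{$\partial_+$};
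\draw[thick] (0,-1.6)--(9,-1.6) node[right]{$\partial_-$};
\draw[dotted] (0,-1.6)--(0,1.6) (9,-1.6)--(9,1.6);
\draw (0,0)--(9,0) node[right]{$c$};
\draw[blue,rounded corners] (0,.1)--(1,.1)--(1,1.15)--(2,1.15)--(2,.1)
 --(2.5,.1)--(2.5,1.15)--(3.5,1.15)--(3.5,.1)--(9,.1);
\draw[red,rounded corners] (0,-.1)--(5.5,-.1)--(5.5,1.15)--(6.5,1.15)
 --(6.5,-.1)--(7,-.1)--(7,-1.15)--(8,-1.15)--(8,-.1)--(9,-.1);
\draw[dashed] (6,.7)--(6,1.6) node[above]{$\delta_2$};
\foreach \x/\y in {1.5/.7,3/.7,6/.7,7.5/-.7}
 {\filldraw[fill=gray!30] (\x,\y) circle (4pt);}
\node[blue] at (.7,.7) {$\gamma_1$};
\node[red] at (5.2,.7) {$\gamma_2$};
\end{tikzpicture}
\caption{The page $\Sigma$ in an example with $a_1=a_2=4$. The dotted sides are
identified. The arc $\delta_2$ is used in Step 3.}
\label{page}
\end{figure}

By Section~\ref{books}, the curves $\gamma_1$ and $\gamma_2$, each on its own
page, form the link $K_1\cup K_2$. The vertical arcs used for one component lie
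in its page and so miss the other component. With a suitable labeling of
$\partial_\pm$, the \emph{sign} of the stabilization at $h$ is $\eps(h)$ for
$h\in H_1$ and $-\eps(h)$ for $h\in H_2$. Either component can be put on the
earlier page. After surgery and a cyclic permutation of the twists we thus have
$(L,\xi)=Y(\Sigma,\varphi)$, with
\begin{equation}\label{monodromy}
\varphi=\tau_{\gamma_1}\,\tau_c\,\tau_{\gamma_2}\prod_{h\in H}\tau_{b_h}.
\end{equation}
Call this factorization $F_0$. Since $\xi$ is virtually overtwisted, there are
holes of both signs. The index $i$ is exceptional exactly when $H_i$ consists of
two holes on the same side of $c$.

\subsection*{Step 2: find the boundary twists}

\begin{prop}\label{types}
Every factorization $F$ of $\varphi$ is of one of the following types.
\begin{itemize}
\item[$(A)$] Its factors are the curves $b_h$ for $h\in H$, and three more.
\item[$(B_i)$] The index $i$ is exceptional, and $H_j\neq\emptyset$ for the other
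index $j$. The factors are the curves $b_h$ for $h\in H_j$, and four more, one of
which separates $H_i$ from all other boundary components.
\end{itemize}
\end{prop}

\begin{proof}
Call a factor \emph{long} if it separates $\partial_+$ from $\partial_-$, and
\emph{short} otherwise. A short factor \emph{encloses} the holes that it
separates from $\partial_+\cup\partial_-$. It encloses at least one hole, and if
it encloses only $h$ then it is $b_h$. From $F_0$ we read
\[
d(\partial_+,\partial_-)=3,\qquad d(h,\partial_{\eps(h)})=2,\qquad
d(h,\partial_{-\eps(h)})=3 .
\]
By Lemma~\ref{count}, $F$ has three long factors. Each of them contributes $1$ to
$d(h,\partial_+)+d(h,\partial_-)=5$, while a short factor contributes $2$ if it
encloses $h$ and $0$ otherwise. So exactly one short factor $e(h)$ encloses $h$.
It follows that exactly one long factor $t(h)$ separates $h$ from
$\partial_{\eps(h)}$.

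Write $[P]=1$ if the statement $P$ holds and $[P]=0$ otherwise. Two distinct
holes $h,h'$ are separated by $2-2[e(h)=e(h')]$ short factors. They are separated
by $2-2[t(h)=t(h')]$ long factors if $\eps(h)=\eps(h')$, and by
$1+2[t(h)=t(h')]$ long factors otherwise. By Lemma~\ref{count}, the quantity
$[e(h)=e(h')]+\eps(h)\eps(h')[t(h)=t(h')]$ is therefore independent of $F$. For
$F_0$ we have $e(h)=b_h$, and $t(h)=\gamma_i$ for $h\in H_i$. Writing $h\sim h'$
when the two holes lie in the same $H_i$, we conclude that
\begin{equation}\label{key}
[e(h)=e(h')]=\eps(h)\eps(h')\big([h\sim h']-[t(h)=t(h')]\big).
\end{equation}
For distinct holes $h,h'$ this says:
\begin{itemize}
\item[(a)] if $e(h)\neq e(h')$, then $t(h)=t(h')$ exactly when $h\sim h'$;
\item[(b)] if $e(h)=e(h')$, then $t(h)=t(h')$ exactly when $h\not\sim h'$.
Moreover $\eps(h)=\eps(h')$ exactly when $h\sim h'$, so $h$ and $h'$ have the
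same sign.
\end{itemize}

If every short factor encloses a single hole, then $F$ has type $(A)$. Otherwise
some short factor encloses a set $E$ of at least two holes. These have the same
sign by (b), so there is a hole $g\notin E$.

Suppose that $h,h'\in E$ and $h\not\sim h'$. Then $t(h)=t(h')$ by (b), so by (a)
we have $g\sim h$ if and only if $g\sim h'$. This is absurd, as $g$ lies in
exactly one of $H_1,H_2$. Hence $E\subseteq H_i$ for some $i$, and $t$ is
injective on $E$ by (b).

A hole in $H_i\smallsetminus E$ would force $t$ to be constant on $E$, by (a). So
$E=H_i$, and the other set $H_j$ contains $g$. By (a) again, $t(H_j)$ is disjoint
from $t(E)$. There are only three long factors, so $|E|=2$ and $t$ is constant on
$H_j$. Then (b) shows that $e$ is injective on $H_j$, that is, $e(h)=b_h$ for all
$h\in H_j$. Thus $i$ is exceptional and $F$ has type $(B_i)$.
\end{proof}

\subsection*{Step 3: delete the boundary twists and destabilize}

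\begin{prop}\label{unique}
The oriented diffeomorphism type of $X(F)$ depends only on the type of $F$.
\end{prop}

\begin{proof}
Put $J=H$ for type $(A)$ and $J=H_j$ for type $(B_i)$. Boundary twists are
central, so Hurwitz moves bring the factors $b_h$ with $h\in J$ to the end of
$F$. The remaining factors form a factorization $F'$ of
\begin{equation}\label{psi}
\psi=\tau_{\gamma_1}\,\tau_c\,\tau_{\gamma_2}
\prod_{h\in H\smallsetminus J}\tau_{b_h}.
\end{equation}
The manifold $X(F)$ is obtained from $X(F')$ by attaching 2-handles along the
curves $b_h$, $h\in J$. These are parallel to the binding, and form a framed link
in $Y(\Sigma,\psi)$ that depends only on $J$. It is therefore enough to show that
the type of $F$ determines $X(F')$ rel boundary.

For each index $k$ with $\emptyset\neq H_k\subseteq J$, choose $h\in H_k$ and let
$\delta_k$ be the vertical arc from $h$ to $\partial_{\eps(h)}$. This arc meets
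$\gamma_k$ once. It misses all other curves in \eqref{psi}, since $b_h$ has been
deleted. So we can destabilize, cutting along $\delta_k$ and dropping
$\tau_{\gamma_k}$, for each such $k$. We obtain a planar open book
$(\Sigma',\psi')$ for $Y(\Sigma,\psi)$, which we fix once and for all. Now
$X(F')$ is a Stein filling of $Y(\Sigma,\psi)$. By Wendl's theorem, applied to
the new open book, it is diffeomorphic rel boundary to $X(G)$ for some
factorization $G$ of $\psi'$.

In type $(A)$, each $\gamma_k$ has either been dropped or is equal to $c$. Thus
$\psi'=\tau_c^n$ for some $n\geq1$. Lemma~\ref{support}, applied to an annulus
around $c$, shows that $G$ consists of $n$ copies of $c$.

In type $(B_i)$, write $H_i=\{h,h'\}$. These holes lie on the same side of $c$,
so $\gamma_i,c,b_h,b_{h'}$ can be made disjoint and bound a four-holed sphere
$S_i\subseteq\Sigma'$. The monodromy $\psi'$ is the product of its four boundary
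twists. We have $|F'|=4$ and $\chi(\Sigma')=\chi(\Sigma)+1$, so $|G|=3$ by
\eqref{euler}. By Lemmas~\ref{support} and~\ref{lantern}, $G$ is unique up to
Hurwitz moves.

In both cases $X(G)$, and hence $X(F')$, is determined rel boundary.
\end{proof}

\subsection*{Step 4: count the fillings}

\begin{proof}[Proof of Theorem~\ref{main}]
By Wendl's theorem and Propositions~\ref{types} and~\ref{unique}, every Stein
filling of $(L,\xi)$ comes from one of the types, and each type gives at most one
manifold. Since $\chi(\Sigma)=-|H|$, its Euler characteristic is $3$ for type
$(A)$ and $2$ for type $(B_i)$. A Stein filling of a rational homology sphere has
$b_1=b_3=0$, so $b_2$ equals $2$ and $1$ respectively.

The plumbing is the Stein filling given by the surgery on $K_1\cup K_2$. It has
$b_2=2$, so it is the filling of type $(A)$. If no index is exceptional there is
no other type, and we are done.

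If $i$ is exceptional, let $\Lambda_i$ be a lantern triple in $S_i$. The twists
$\tau_{\gamma_i}$ and $\tau_c$ commute and are adjacent in \eqref{monodromy}, so
we can substitute $\Lambda_i$ for the four boundary curves of $S_i$. This gives a
factorization $F_i$ of type $(B_i)$, and so a Stein filling with $b_2=1$.

It remains to compare $X(F_1)$ and $X(F_2)$ when both indices are exceptional.
Then $H_1$ and $H_2$ have opposite signs, so all four holes lie on the same side
of $c$. Place them so that the half-turn $\rho$ of the annulus, in the $S^1$
direction, exchanges $H_1$ and $H_2$. Then $\rho$ preserves $c$ and exchanges
$\gamma_1$ and $\gamma_2$, and we may take $\Lambda_2=\rho(\Lambda_1)$. Writing
$b(H_k)$ for the pair of curves around the holes of $H_k$, we have
\[
F_1=\big(\Lambda_1,\gamma_2,b(H_2)\big),\qquad
\rho(F_1)=\big(\Lambda_2,\gamma_1,b(H_1)\big),\qquad
F_2=\big(\gamma_1,\Lambda_2,b(H_1)\big).
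\]
The last two sequences differ by moving central twists and by a cyclic
permutation. Since $\rho$ is an orientation-preserving diffeomorphism of
$\Sigma$, it follows that $X(F_1)\cong X(\rho(F_1))\cong X(F_2)$.
\end{proof}

\section{Final remark}\label{final}

The start of Step 2 also reproves Fossati's bound $\chi\leq l+1$ for the Stein
fillings of any tight lens space $L(p,q)$, where $l$ is the length of the
continued fraction of $p/q$ \cite[Chapter 3]{Fos2}. Rolling up the surgery chain
as in \cite{Sch} presents the contact structure as Legendrian surgery on $l$
knots. The first is a stabilized unknot, and each of the others is a stabilized
push-off of the previous one. The construction of Step 1, with each push-off on a
new page, gives a factorization consisting of $l+1$ long curves and one curve
$b_h$ for every hole. Hence $d(\partial_+,\partial_-)=l+1$ and
$d(h,\partial_+)+d(h,\partial_-)=l+3$. So every factorization has $l+1$ long
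factors, and each hole is enclosed by exactly one short factor. Its length is at
most $l+1+|H|$, and the bound follows from \eqref{euler} and Wendl's theorem.

We do not claim the classification of fillings for longer chains, for which we
refer to \cite{ER,CL}.

\begin{thebibliography}{HKM}

\bibitem[CL]{CL} A. Christian and Y. Li, \emph{Some applications of Menke's JSJ
decomposition for symplectic fillings}, Trans. Amer. Math. Soc. (2023),
arXiv:2006.16825.

\bibitem[CM]{CM} A. Christian and M. Menke, \emph{A JSJ-type decomposition
theorem for symplectic fillings}, arXiv:1807.03420.

\bibitem[ES]{ES} C. Earle and A. Schatz, \emph{Teichm\"uller theory for surfaces
with boundary}, J. Differential Geom. 4 (1970).

\bibitem[Et1]{Et1} J. Etnyre, \emph{Planar open book decompositions and contact
structures}, Int. Math. Res. Not. (2004), arXiv:math/0404267.

\bibitem[Et2]{Et2} J. Etnyre, \emph{Lectures on open book decompositions and
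contact structures}, Clay Math. Proc. 5 (2006), 103--141.

\bibitem[ER]{ER} J. Etnyre and A. Roy, \emph{Symplectic fillings and cobordisms
of lens spaces}, Trans. Amer. Math. Soc. (2021), arXiv:2006.16687.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class
groups}, Princeton University Press, 2012.

\bibitem[Fo1]{Fos1} E. Fossati, \emph{Contact surgery on the Hopf link:
classification of fillings}, arXiv:1905.13026.

\bibitem[Fo2]{Fos2} E. Fossati, \emph{Symplectic fillings of virtually
overtwisted contact structures on lens spaces}, PhD thesis, arXiv:2004.12109.

\bibitem[Gi]{Gir} E. Giroux, \emph{Structures de contact en dimension trois et
bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000).

\bibitem[HT]{HT} H. Hamidi-Tehrani, \emph{Groups generated by positive
multi-twists and the fake lantern problem}, Algebr. Geom. Topol. 2 (2002).

\bibitem[Ho]{Hon} K. Honda, \emph{On the classification of tight contact
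structures I}, Geom. Topol. 4 (2000).

\bibitem[HKM]{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Right-veering
diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007),
427--449.

\bibitem[Ka]{Kal} A. Kaloti, \emph{Stein fillings of planar open books},
arXiv:1311.0208.

\bibitem[KL]{KL} A. Kaloti and Y. Li, \emph{Stein fillings of contact
3-manifolds obtained as Legendrian surgeries}, arXiv:1307.4726.

\bibitem[Mar]{Mar} D. Margalit, \emph{A lantern lemma}, Algebr. Geom. Topol. 2
(2002).

\bibitem[Mat]{Mat} I. Matkovi\v{c}, \emph{Fillability of small Seifert fibered
spaces}, arXiv:1608.00543.

\bibitem[OS]{OS} B. \"Ozba\u{g}c{\i} and A. Stipsicz, \emph{Surgery on contact
3-manifolds and Stein surfaces}, Springer, 2004.

\bibitem[PV]{PV} O. Plamenevskaya and J. Van Horn-Morris, \emph{Planar open
books, monodromy factorizations and symplectic fillings}, Geom. Topol. 14 (2010),
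2077--2101.

\bibitem[Sc]{Sch} S. Sch\"onenberger, \emph{Determining symplectic fillings from
planar open books}, J. Symplectic Geom. 5 (2007), 19--41.

\bibitem[We]{Wen} C. Wendl, \emph{Strongly fillable contact manifolds and
$J$-holomorphic foliations}, Duke Math. J. 151 (2010), arXiv:0806.3193.

\end{thebibliography}

\end{document}
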